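\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Clustered coloring without separators:\\ splitting the maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all positive reals $a$ and $b$, every graph of maximum average degree less than $a+b$ has a vertex partition into two graphs of maximum average degree less than $a$ and less than $b$, respectively. This answers a question of Hendrey, Norin and Wood. A list version of the result shows that every graph of maximum average degree less than $2kc/(c+1)$ can be colored from lists of size $k$ so that each monochromatic component is a tree with at most $c$ vertices. Consequently, the clustered chromatic number of the graphs of maximum average degree at most $m$ is exactly $\lfloor m/2\rfloor+1$, and that of the $k$-stack graphs is exactly $k+2$. In particular, the density bound of Dvo\v{r}\'ak and Norin on the clustered chromatic number holds with no assumption about minors or separators.
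\end{abstract}

\section{Introduction}\label{sec-intro}

Graphs are finite, and they are simple unless we call them multigraphs. For a set $S$ of vertices of a graph $G$, let $e(S)$ be the number of edges with both ends in $S$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(S)/|S|$ over all non-empty sets $S\subseteq V(G)$, and it is $0$ if $G$ has no vertices.

Lov\'asz~\cite{Lov} proved that a graph of maximum degree less than $a+b$, where $a$ and $b$ are positive integers, has a vertex partition into graphs of maximum degree less than $a$ and less than $b$. The following problem asks whether the maximum average degree splits in the same way.

\begin{problem}[Hendrey, Norin and Wood, see~\cite{NS}]\label{prob-hnw}
Let $a,b>0$ be real numbers, and let $G$ be a graph with $\mad(G)<a+b$. Is there a partition $A,B$ of $V(G)$ such that $\mad(G[A])<a$ and $\mad(G[B])<b$?
\end{problem}

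Nadara and Smulewicz~\cite{NS} gave a positive answer for $a\in\{1,2\}$. To our knowledge, the general case has remained open.

Problem~\ref{prob-hnw} is closely related to improper coloring. A coloring of the vertices of $G$ has \emph{clustering $c$} if each monochromatic component has at most $c$ vertices, and it has \emph{defect $d$} if each such component has maximum degree at most $d$. A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and an \emph{$L$-coloring} picks one color from each of these sets. A graph is \emph{$k$-choosable with clustering $c$} if it has an $L$-coloring with clustering $c$ for every $k$-list assignment $L$. For a class $\GG$, the \emph{clustered chromatic number} $\chi_\star(\GG)$ is the least $k$ for which some $c$ makes all graphs in $\GG$ $k$-colorable with clustering $c$. Replacing colorability by choosability defines $\chi^l_\star(\GG)$, which is at least $\chi_\star(\GG)$.

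Let $\mathcal{A}_m$ be the class of graphs of maximum average degree at most $m$. Havet and Sereni~\cite{HS} showed that $\lfloor m/2\rfloor+1$ colors are necessary and sufficient to color these graphs with bounded defect. Clustering has been harder to control. Extending a result of Kopreski and Yu~\cite{KY} to lists, Hendrey and Wood~\cite{HW} proved that $\lfloor 3m/4\rfloor+1$ colors suffice with clustering $2$. They also obtained $\lfloor 7m/10\rfloor+1$ colors with clustering $9$, and $\lfloor 2m/3\rfloor+1$ colors with clustering $O(m)$. Thus
$$\lfloor m/2\rfloor+1\le\chi_\star(\mathcal{A}_m)\le\chi^l_\star(\mathcal{A}_m)\le\lfloor 2m/3\rfloor+1,$$
and the problem of finding the true value is raised in~\cite{HW,Wood}.

The lower bound comes from a standard construction, which we will use several times. Let $T_{1,c}$ be the path with $c+1$ vertices. Let $T_{k+1,c}$ consist of $c$ disjoint copies of $T_{k,c}$ and one more vertex adjacent to all of their vertices.

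\begin{observation}\label{obs-tower}
For all integers $k,c\ge1$, the graph $T_{k,c}$ has no $k$-coloring with clustering $c$. It is a union of $k$ forests, and $\mad(T_{k,c})\le 2k-\frac{2}{c+1}$.
\end{observation}
\begin{proof}
The first claim is clear for $k=1$. In a coloring of $T_{k+1,c}$ with clustering $c$, the color of the new vertex is missing from one of the $c$ copies of $T_{k,c}$, so the claim follows by induction. The edges of $T_{k,c}$ split into $k-1$ star forests and one forest whose components have $c+1$ vertices. Hence $e(S)\le\bigl(k-1+\frac{c}{c+1}\bigr)|S|$ for every set $S$.
\end{proof}

This lower bound is known to match the upper bound when a minor is excluded as well.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{DN}]\label{thm-dn}
Let $\GG$ be a subgraph-closed class in which some fixed graph is excluded as a minor, and let $d>0$. If $|E(G)|\le d|V(G)|+o(|V(G)|)$ for $G\in\GG$, then $\chi^l_\star(\GG)\le\lfloor d\rfloor+1$.
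\end{theorem}

Theorem~\ref{thm-dn} yields the conjectures of Esperet and Ochem~\cite{EO} that embedded graphs are $4$-choosable with bounded clustering, and $2$-choosable with bounded clustering if their girth is at least five. Its proof uses sublinear separators to find a small \emph{$k$-island}, that is, a non-empty set in which each vertex has fewer than $k$ neighbors outside the set. An island can be deleted and colored last. This approach cannot work for all sparse graphs. In an $m$-regular graph of large girth, every small set induces a forest, and so it contains a vertex with at least $m-1$ neighbors outside. Islands therefore give nothing better than $m$ colors for $\mathcal{A}_m$.

We show that the coloring conclusion nevertheless holds without separators, and with much smaller clustering. Section~\ref{sec-results} contains the statements and their applications. The main theorem is proved in Section~\ref{sec-weights}, and its algorithmic version in Section~\ref{sec-alg}.

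\section{Our results}\label{sec-results}

Our first result answers Problem~\ref{prob-hnw}, for any number of parts.

\begin{theorem}\label{thm-split}
Let $a_1,\ldots,a_k>0$ be real numbers, and let $G$ be a graph with $\mad(G)<a_1+\cdots+a_k$. Then $V(G)$ has a partition into possibly empty sets $V_1,\ldots,V_k$ such that $\mad(G[V_i])<a_i$ for every $i$.
\end{theorem}

A graph has maximum average degree less than $\frac{2c}{c+1}$ exactly when its components are trees with at most $c$ vertices. So Theorem~\ref{thm-split} produces clustered colorings. The same holds for lists.

\begin{theorem}\label{thm-cluster}
Let $k,c\ge1$ be integers, and let $G$ be a graph with
$$\mad(G)<\frac{2kc}{c+1}.$$
Then for every $k$-list assignment $L$, the graph $G$ has an $L$-coloring in which each monochromatic component is a tree with at most $c$ vertices.
\end{theorem}

Under exactly this hypothesis, Hendrey and Wood~\cite{HW} obtained an $L$-coloring with defect $c-1$. Theorem~\ref{thm-cluster} replaces their bound on the degrees of the components by a bound on the size. The case $c=3$ already gives $\lfloor 2m/3\rfloor+1$ colors for $\mathcal{A}_m$. Taking $c$ large and using Observation~\ref{obs-tower} for the lower bound, we get the following.

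\begin{corollary}\label{cor-mad}
For every real $m\ge0$,
$$\chi_\star(\mathcal{A}_m)=\chi^l_\star(\mathcal{A}_m)=\lfloor m/2\rfloor+1.$$
If $m$ is an integer, then this number of colors suffices with clustering $m+1$.
\end{corollary}

\vskip 10pt

In many classes the density bound holds only for large subgraphs. The next theorem covers this situation. It confines all difficulties to one dense set.

\begin{theorem}\label{thm-extend}
Let $k,c\ge1$ be integers. Every graph $G$ has a possibly empty set $X\subseteq V(G)$ with $e(X)\ge\frac{kc}{c+1}|X|$ and with the following property. For every $k$-list assignment $L$, each $L$-coloring of $G[X]$ extends to an $L$-coloring of $G$ in which every monochromatic component not contained in $X$ is disjoint from $X$ and is a tree with at most $c$ vertices.
\end{theorem}

The set $V(G)\setminus X$ takes over the role of the islands. For example, if $|E(G)|\le(k-\alpha)|V(G)|$ with $\alpha>0$, and $c+1\ge 2k/\alpha$, then this set contains at least $\frac{\alpha}{2k}|V(G)|$ vertices. We can now remove the excluded minor from Theorem~\ref{thm-dn}.

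\begin{corollary}\label{cor-class}
Let $\GG$ be a subgraph-closed class, and let $d>0$. If $|E(G)|\le d|V(G)|+o(|V(G)|)$ for $G\in\GG$, then $\chi^l_\star(\GG)\le\lfloor d\rfloor+1$.
\end{corollary}
\begin{proof}
Let $k=\lfloor d\rfloor+1$, and choose $c$ with $\frac{kc}{c+1}>d$. For $G\in\GG$, the set $X$ from Theorem~\ref{thm-extend} has size bounded by a constant depending only on $\GG$, since $G[X]\in\GG$. Color $X$ arbitrarily from its lists and extend.
\end{proof}

For embedded graphs the bounds become explicit. Outside of one exceptional set, they do not depend on the surface.

\begin{corollary}\label{cor-surface}
Let $G$ be a graph of Euler genus at most $g$, where $g\ge2$.
\begin{enumerate}
\item[(a)] $G$ can be colored from any lists of size $4$ so that at most $15(g-2)$ vertices lie in monochromatic components with more than $4$ vertices.
\item[(b)] If $G$ has girth at least five, then it can be colored from any lists of size $2$ so that at most $35(g-2)$ vertices lie in monochromatic components with more than $6$ vertices.
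\end{enumerate}
Moreover, planar graphs of girth at least five are $2$-choosable with clustering $5$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm-extend}, with $k=c=4$ for (a) and with $k=2$ and $c=6$ for (b). If $X\ne\emptyset$, then $G[X]$ contains a cycle. In case (a), Euler's formula gives $\frac{16}{5}|X|\le3(|X|+g-2)$. In case (b), it gives $\frac{12}{7}|X|\le\frac53(|X|+g-2)$. These are the claimed bounds on $|X|$. Planar graphs of girth at least five have maximum average degree less than $10/3$, so Theorem~\ref{thm-cluster} applies to them with $k=2$ and $c=5$.
\end{proof}

Without lists, the last statement can also be derived from a decomposition of such graphs into two forests due to Mies and Moore~\cite{MM}, by properly coloring one of the forests.

The following case of Theorem~\ref{thm-cluster}, with $k=d+1$ and $c=d$, is convenient in further applications.

\begin{corollary}\label{cor-integer}
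Let $d\ge1$ be an integer. If $e(S)<d|S|$ for every non-empty set $S\subseteq V(G)$, then $G$ is $(d+1)$-choosable with clustering $d$.
\end{corollary}

A graph is a \emph{$k$-stack graph} if its vertices can be placed on a circle and its edges split into $k$ sets of pairwise non-crossing chords. The clustered chromatic number of this class is asked for in~\cite{Wood}, and the results of~\cite{HW} place it between $k+2$ and about $4k/3$.

\begin{corollary}\label{cor-stack}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] Every $k$-stack graph is $(k+2)$-choosable with clustering $k+1$.
\item[(b)] Every union of $k$ forests is $(k+1)$-choosable with clustering $k$.
\end{enumerate}
In both cases the number of colors equals the clustered chromatic number of the class.
\end{corollary}
\begin{proof}
A $k$-stack graph with $n\ge1$ vertices has fewer than $(k+1)n$ edges~\cite{BK}, and a union of $k$ forests has fewer than $kn$. Both classes are subgraph-closed, so Corollary~\ref{cor-integer} gives the upper bounds.

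The graph $T_{2,c}$ is outerplanar, and thus it is a $1$-stack graph. Disjoint unions need no additional stack, and a new vertex needs at most one. Hence $T_{k+1,c}$ is a $k$-stack graph. Both lower bounds now follow from Observation~\ref{obs-tower}.
\end{proof}

For $3\le t\le9$, a non-null $K_t$-minor-free graph with $n$ vertices has fewer than $(t-2)n$ edges~\cite{Mader68,Jor,ST}. A non-null graph with no subdivision of $K_5$ has fewer than $3n$ edges~\cite{Mader98}, and a union of two planar graphs has fewer than $6n$. Corollary~\ref{cor-integer} therefore implies the following.

\begin{corollary}\label{cor-small}\leavevmode
\begin{enumerate}
\item[(a)] For $3\le t\le9$, every $K_t$-minor-free graph is $(t-1)$-choosable with clustering $t-2$.
\item[(b)] Every graph with no subdivision of $K_5$ is $4$-choosable with clustering $3$.
\item[(c)] Every union of two planar graphs is $7$-choosable with clustering $6$.
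\end{enumerate}
\end{corollary}

With an unspecified constant in place of $t-2$, part (a) is proved in~\cite{DN}, and its non-list version is proved for all $t$ in~\cite{DEMW}. Part (c) concerns the clustered version of Ringel's Earth--Moon problem, for which Hendrey and Wood~\cite{HW} needed $8$ colors.

\vskip 10pt

All of the above results come from a single theorem, in which each color may tolerate a different density at each vertex. Its formulation is modeled on the variable degeneracy of Borodin, Kostochka and Toft~\cite{BKT}, and it allows correspondence colorings in the sense of Dvo\v{r}\'ak and Postle~\cite{DP}.

Let $G$ be a multigraph without loops. A \emph{cover} of $G$ consists of a finite set $L(v)$ for each vertex $v$, and a not necessarily perfect matching $M_e$ between $L(u)$ and $L(v)$ for each edge $e=uv$. Given an $L$-coloring $\varphi$, an edge $e=uv$ is a \emph{conflict} if $M_e$ matches $\varphi(u)$ with $\varphi(v)$. Let $e_\varphi(S)$ be the number of conflicts with both ends in $S$. In ordinary list coloring, each $M_e$ matches equal colors, and the conflicts are the monochromatic edges.

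\begin{theorem}\label{thm-main}
Let $(L,M)$ be a cover of a loopless multigraph $G$. For $v\in V(G)$ and $i\in L(v)$, let $f(v,i)\ge0$ be a real number, and put $F(v)=\sum_{i\in L(v)}f(v,i)$. Suppose that
$$e(S)<\sum_{v\in S}F(v)\qquad\text{for every non-empty }S\subseteq V(G).$$
Then there is an $L$-coloring $\varphi$ such that
$$e_\varphi(S)<\sum_{v\in S}f(v,\varphi(v))\qquad\text{for every non-empty }S\subseteq V(G).$$
\end{theorem}

If the hypothesis holds with some room to spare, then the coloring can be found efficiently.

\begin{theorem}\label{thm-alg}
Fix positive integers $p$ and $K$ and a rational $\eps>0$. Consider the instances of Theorem~\ref{thm-main} in which $f$ is rational, $|L(v)|\le p$ and $F(v)\le K$ for every vertex $v$, and $e(S)\le\sum_{v\in S}(F(v)-\eps)$ for every set $S$. For these instances, a coloring $\varphi$ as in Theorem~\ref{thm-main} can be found in polynomial time.
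\end{theorem}

In particular, for every fixed $m$, the colorings in Corollary~\ref{cor-mad} can be found in polynomial time.

\section{Weights and partitions}\label{sec-weights}

Lov\'asz proves his theorem by choosing a partition that minimizes a suitably scaled count of the edges inside the parts. This works because every vertex has few neighbors. In a graph of small maximum average degree, we only know that the edges can be shared fractionally between their ends so that every vertex receives little~\cite{Hakimi}. An arbitrary sharing is of no use for a minimization argument, since the two ends of an edge need not agree on how important the edge is. We therefore look for a sharing of a special form.

Let $G$ be a loopless multigraph, and let $x_v>0$ be a \emph{weight} for each vertex $v$. For an edge $e=uv$, define
$$w(e)=\frac{x_ux_v}{x_u+x_v}.$$
The \emph{share} of $v$ in $e$ is $w(e)/x_v=x_u/(x_u+x_v)$. The two shares in an edge add up to one:
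\begin{equation}\label{eq-shares}
\frac{w(e)}{x_u}+\frac{w(e)}{x_v}=1.
\end{equation}
The \emph{load} $\lambda(v)$ is the sum of the shares of $v$ in the edges incident with it.

These shares are the probabilities in the ranking model of Zermelo~\cite{Zer} and of Bradley and Terry~\cite{BT}. Lemma~\ref{lemma-weights} below is a variant of the classical existence theorem for that model~\cite{Zer,Ford}, and we include its proof. The idea of running a weighted form of Lov\'asz's argument with carefully chosen vertex weights was used for majority colorings of digraphs~\cite{GKP,KS}, where the weights come from a Perron eigenvector.

\begin{lemma}\label{lemma-levels}
Let $b:V(G)\to\mathbb{R}$ satisfy $e(S)\le\sum_{v\in S}b(v)$ for every $S\subseteq V(G)$. If $y_v\ge0$ for every vertex $v$, then
$$\sum_{uv\in E(G)}\min(y_u,y_v)\le\sum_{v\in V(G)}b(v)y_v.$$
\end{lemma}
\begin{proof}
Integrate the assumed inequality for the sets $S_t=\{v:y_v>t\}$ over $t\ge0$.
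\end{proof}

\begin{lemma}\label{lemma-weights}
Let $F:V(G)\to\mathbb{R}$ satisfy $e(S)<\sum_{v\in S}F(v)$ for every non-empty $S\subseteq V(G)$. Then there are weights such that $\lambda(v)<F(v)$ for every vertex $v$.
\end{lemma}
\begin{proof}
As $G$ is finite, there is $\delta>0$ such that $e(S)\le\sum_{v\in S}(F(v)-2\delta)$ for every set $S$. For $y\in[0,\infty)^{V(G)}$, let
$$\Psi(y)=\sum_{uv\in E(G)}\log\bigl(\exp(-y_u)+\exp(-y_v)\bigr)+\sum_{v\in V(G)}(F(v)-\delta)y_v.$$
The term of an edge $uv$ is at least $-\min(y_u,y_v)$. Hence Lemma~\ref{lemma-levels} gives $\Psi(y)\ge\delta\sum_vy_v$. It follows that the continuous function $\Psi$ attains its minimum on $[0,\infty)^{V(G)}$ at some point $y$. Let $x_v=\exp(y_v)$.

Increasing one coordinate of $y$ does not decrease $\Psi$. Thus for every vertex $v$,
$$0\le\frac{\partial\Psi}{\partial y_v}(y)=F(v)-\delta-\sum_{uv\in E(G)}\frac{1/x_v}{1/x_u+1/x_v}=F(v)-\delta-\lambda(v),$$
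where the sum is over the edges incident with $v$.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The hypothesis for one-element sets gives $F(v)>0$, so every list is non-empty. Fix weights as in Lemma~\ref{lemma-weights}, and choose an $L$-coloring $\varphi$ that minimizes
\begin{equation}\label{eq-potential}
\Phi(\varphi)=\sum_{e\text{ is a conflict}}w(e)-\sum_{v\in V(G)}x_vf(v,\varphi(v)).
\end{equation}
Consider a vertex $v$. For $i\in L(v)$, let $E(v,i)$ be the set of edges $e=uv$ such that $M_e$ matches $\varphi(u)$ with $i$, and let
$$h(v,i)=\sum_{e\in E(v,i)}w(e)-x_vf(v,i).$$
Changing the color of $v$ to $i$ changes $\Phi$ by $h(v,i)-h(v,\varphi(v))$. Therefore $\varphi(v)$ minimizes $h(v,\cdot)$. Since each $M_e$ is a matching, the sets $E(v,i)$ for $i\in L(v)$ are pairwise disjoint. Consequently,
\begin{equation}\label{eq-average}
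\sum_{i\in L(v)}h(v,i)\le x_v\bigl(\lambda(v)-F(v)\bigr)<0.
\end{equation}
We conclude that $h(v,\varphi(v))<0$. The set $E(v,\varphi(v))$ consists of the conflicts incident with $v$, so after dividing by $x_v$ we have
\begin{equation}\label{eq-local}
\sum_{e\text{ is a conflict at }v}\frac{w(e)}{x_v}<f(v,\varphi(v)).
\end{equation}

Now let $S$ be a non-empty set of vertices, and sum (\ref{eq-local}) over $v\in S$. By (\ref{eq-shares}), each conflict with both ends in $S$ contributes exactly $1$ to the left-hand side. All other contributions are non-negative. Hence $e_\varphi(S)<\sum_{v\in S}f(v,\varphi(v))$.
\end{proof}

It remains to derive the other theorems. In both of the following proofs, each matching $M_e$ matches equal colors.

\begin{proof}[Proof of Theorem~\ref{thm-split}]
Apply Theorem~\ref{thm-main} with $L(v)=\{1,\ldots,k\}$ and $f(v,i)=a_i/2$, and let $V_i=\varphi^{-1}(i)$. Every non-empty set $S\subseteq V_i$ satisfies $e(S)=e_\varphi(S)<a_i|S|/2$.
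\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-cluster} and~\ref{thm-extend}]
Let $\gamma=\frac{c}{c+1}$. Choose an inclusion-wise maximal set $X\subseteq V(G)$ with $e(X)\ge k\gamma|X|$. Such a set exists, because the empty set satisfies this inequality. For $v\notin X$, let $d_X(v)$ be the number of neighbors of $v$ in $X$. If $S\subseteq V(G)\setminus X$ is non-empty, then by maximality,
$$e(S)+\sum_{v\in S}d_X(v)=e(X\cup S)-e(X)<k\gamma|X\cup S|-k\gamma|X|=k\gamma|S|.$$

Suppose that an $L$-coloring of $G[X]$ is given. For $v\notin X$, obtain $L'(v)$ from $L(v)$ by removing the colors of the neighbors of $v$ in $X$, and let $f(v,i)=\gamma$ for $i\in L'(v)$. Then
$$F(v)\ge\gamma\bigl(k-d_X(v)\bigr)\ge k\gamma-d_X(v).$$
Hence Theorem~\ref{thm-main} applies to $G-X$ with the lists $L'$. Extend the given coloring by the resulting $L'$-coloring. No edge between $X$ and $V(G)\setminus X$ is monochromatic. If $S$ is the vertex set of a monochromatic component of $G-X$, then
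$$|S|-1\le e(S)<\frac{c}{c+1}|S|.$$
Thus $e(S)=|S|-1$ and $|S|<c+1$, so $G[S]$ is a tree with at most $c$ vertices. This proves Theorem~\ref{thm-extend}. Under the hypothesis of Theorem~\ref{thm-cluster}, the set $X$ is empty, and so that theorem follows as well.
\end{proof}

\section{Finding the colorings}\label{sec-alg}

In this section we prove Theorem~\ref{thm-alg}. The proof of Theorem~\ref{thm-main} used only that $\varphi$ cannot be improved by recoloring one vertex. This suggests a local search, which is fast provided that the weights are polynomially bounded. We start by showing that such weights exist and are easy to compute.

\begin{lemma}\label{lemma-polyweights}
Let $G$, $F$, $K$ and $\eps$ be as in Theorem~\ref{thm-alg}, and let $n=|V(G)|\ge1$. In polynomial time one can find rational weights such that $1\le x_v\le(2n)^{8K/\eps}$ and $\lambda(v)\le F(v)-\eps/2$ for every vertex $v$.
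\end{lemma}
\begin{proof}
Note that $\eps\le F(v)\le K$ for every vertex $v$. Let $\beta=1+\frac{\eps}{4K}$, and start with all weights equal to $1$. As long as some vertex $v$ has $\lambda(v)>F(v)-\eps/2$, multiply $x_v$ by $\beta$. Such a step divides $\lambda(v)$ by at most $\beta$, and it does not decrease the load of any other vertex. Hence at all times,
\begin{equation}\label{eq-raised}
\lambda(v)\ge\frac{F(v)-\eps/2}{\beta}\ge F(v)-\frac{3\eps}{4}\qquad\text{whenever }x_v>1.
\end{equation}

Consider the weights at any moment of this process. Let $\theta=\frac{\eps}{8K}$, and let $g_v=x_v^\theta-1\ge0$. Suppose that $uv$ is an edge with $x_u=rx_v$, where $r\ge1$. Since $r^\theta-1\le\theta(r-1)$, we have
$$\frac{g_vx_u+g_ux_v}{x_u+x_v}=g_v+x_v^\theta\,\frac{r^\theta-1}{r+1}\le\min(g_u,g_v)+\theta\min(x_u^\theta,x_v^\theta).$$
The sum of the left-hand sides over all edges is $\sum_vg_v\lambda(v)$. We bound it from below by (\ref{eq-raised}). To bound the sum of the right-hand sides, we apply Lemma~\ref{lemma-levels} twice, with $b(v)=F(v)-\eps$ and with $b(v)=K$. This gives
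$$\sum_vg_v\Bigl(F(v)-\frac{3\eps}{4}\Bigr)\le\sum_vg_v\bigl(F(v)-\eps\bigr)+\theta K\sum_vx_v^\theta.$$
Equivalently, $\frac{\eps}{4}\sum_v(x_v^\theta-1)\le\frac{\eps}{8}\sum_vx_v^\theta$, that is, $\sum_vx_v^\theta\le2n$.

Thus no weight ever exceeds $(2n)^{1/\theta}$. Each weight is therefore multiplied by $\beta$ only $O(\log n)$ times, and the process stops after $O(n\log n)$ steps. All numbers involved have polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Compute weights by Lemma~\ref{lemma-polyweights}, and start with any $L$-coloring $\varphi$. Define $\Phi$ and $h$ as in the proof of Theorem~\ref{thm-main}. The first inequality in (\ref{eq-average}) holds for every coloring, and it now gives $\sum_ih(v,i)\le-\eps/2$. So every vertex $v$ has a color $i$ with $h(v,i)\le-\frac{\eps}{2p}$. As long as some vertex $v$ satisfies $h(v,\varphi(v))\ge0$, recolor it by such a color.

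Each step decreases $\Phi$ by at least $\frac{\eps}{2p}$. Since $G$ has at most $Kn$ edges and $w(uv)\le x_v$, it follows from (\ref{eq-potential}) that $|\Phi|\le Kn(2n)^{8K/\eps}$ for every coloring. Hence the procedure ends after polynomially many steps. The final coloring satisfies (\ref{eq-local}) at every vertex, and the conclusion follows as before.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor-mad} determines the number of colors, but we have not determined the best clustering. Let $k\ge1$ be an integer and let $0<\eps\le1$. By Observation~\ref{obs-tower} and Theorem~\ref{thm-cluster}, the least $c$ such that all graphs in $\mathcal{A}_{2k-\eps}$ are $k$-choosable with clustering $c$ satisfies
$$\lfloor2/\eps\rfloor\le c\le\lfloor2k/\eps\rfloor.$$
So its order is $1/\eps$ for each fixed $k$, and only the dependence on $k$ is in doubt.

In the generality of Theorem~\ref{thm-main}, the threshold $2kc/(c+1)$ is exact for all $k$ and $c$. To see this, take a path with $c+1$ vertices, and replace each edge by $k$ parallel edges. Give every vertex the list $\mathbb{Z}_k$, and let the matchings on each bundle of parallel edges be the $k$ cyclic shifts. This multigraph has maximum average degree $2kc/(c+1)$. Every coloring has a conflict in each bundle, so the conflicts connect all $c+1$ vertices. An improvement of Theorem~\ref{thm-cluster} would thus have to use more than our argument does, such as the absence of parallel edges.

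\begin{problem}
Is there an absolute constant $c$ such that for every integer $k\ge1$, all graphs of maximum average degree at most $2k-1$ are $k$-choosable with clustering $c$?
\end{problem}

Theorem~\ref{thm-split} and its list version extend to hypergraphs whose edges have size at least two. Here $e(S)$ counts the edges contained in $S$, and the conflicts are the monochromatic edges. One takes $w(e)=(\sum_{v\in e}1/x_v)^{-1}$, so that the shares in an edge still add up to one, and uses $\log\sum_{v\in e}\exp(-y_v)$ as the term of $e$ in $\Psi$. The proofs of Lemma~\ref{lemma-levels}, Lemma~\ref{lemma-weights} and Theorem~\ref{thm-main} are otherwise unchanged.

Finally, the clustered Earth--Moon problem is now reduced to two possible answers. The graph $T_{3,c}$ is planar, since it is obtained from an outerplanar graph by adding one vertex. The edges added in the next two steps of the construction also form a planar graph. So $T_{5,c}$ is a union of two planar graphs, and the clustered chromatic number of such unions is $6$ or $7$. Their density can be arbitrarily close to $6$, which is precisely where Theorem~\ref{thm-cluster} stops applying to six colors. We do not know which value is correct.

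\end{document}
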